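\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\aaa}{\mathbb A}
\newcommand{\hh}{\mathbb H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\hk}{\mathcal H(k)}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\bW}{\mathbf W}
\newcommand{\bL}{\mathbf L}
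\newcommand{\Lm}{L_{\mathrm{mot}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lva}{\langle\!\langle}
\newcommand{\rva}{\rangle\!\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Homotopic Classification of Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that a quadratic form of trivial discriminant is determined by the motivic
homotopy class of its classifying map, which goes from the support of the corresponding
torsor to the Nisnevich classifying space $BO(n)$. This yields the homotopic
classification of quadratic forms proposed by Smirnov and Vishik. Over a non-real field,
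every homotopy class of maps from such a support to $BO$ comes from a form. We construct
a complete system of higher subtle characteristic classes, and extend the classification
to algebras with involution. For non-trivial discriminant one has to add a variable
first: without this, no stable characteristic class can separate forms.
\end{abstract}

\section{Introduction}

The aim of this paper is to carry out, for quadratic forms, the homotopic classification
of torsors proposed by A.\,Smirnov and A.\,Vishik in \cite{SV}.

A $G$-torsor $P$ over a field $k$ is locally trivial in the Nisnevich topology only over
a part of $\Spec k$, its support $\cX_P$. It is classified by an arrow $\alpha_P$ from
$\cX_P$ to the Nisnevich classifying space $BG$. As long as the affine line is not
contracted, this arrow is just the torsor under another name. Characteristic classes,
however, depend only on its class in the motivic homotopy category $\hk$.

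For $G=O(n)$, Smirnov and Vishik found the \emph{subtle Stiefel--Whitney classes} in the
motivic cohomology of $BG$. These recognize the split form and the powers $I^\nu$ of the
fundamental ideal, but they do not separate forms. If $\pi$ is a Pfister form and $p,p'$
are forms of the same odd dimension, congruent modulo $I^3$, then $\pi\otimes p$ and
$\pi\otimes p'$ have the same support and the same classes \cite[Example 3.2.33]{SV}.
The problem posed in the introduction to \cite{SV} is to complete the classification,
presumably by higher subtle classes. Subtle classes for other groups were later computed
by F.\,Tanania \cite{Ta1,Ta2}. To our knowledge, it remained open whether the homotopy
class of $\alpha_P$ determines the form at all.

Theorem \ref{main} says that it does, for forms of trivial discriminant over any field of
characteristic different from $2$. An arbitrary form is reduced to this case by adding one
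variable. It is enough to know the homotopy class on a join of about $2\log_2 n$ copies
of a flag variety (see Prop.\,\ref{log}). If $k$ is non-real, then all homotopy classes
of maps from the support to the stable classifying space $BO$ come from forms, and they
constitute exactly the Witt kernel of the generic splitting field (see Theorem
\ref{real}).

The higher classes are constructed in \S\ref{SSwitt}. These \emph{subtle Witt classes}
$\ell_i$ take values in quotients of the groups $H^{4i}(\cX,\bW)$, where $\bW$ is the Witt
sheaf. Under the standing assumption of \cite{SV} that $-1$ is a square, fewer than $2n$
of them classify $n$-dimensional forms of trivial discriminant (see Theorem
\ref{layers}). The first one is an ordinary class in $H^4(BO(n),\bW)$. It alone separates
all the forms $\pi\otimes p$ above, as soon as $\dim\pi\geq 4$. For $\dim\pi=2$ the
situation is the opposite: there are two such forms with different Witt indices whose maps
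to $BO$ are homotopic (see Theorem \ref{fail}).

The reason why nothing is lost on the support is that hermitian K-theory hardly
distinguishes it from the point. We prove two descent theorems of this kind in
\S\ref{Sdescent}. The first rests on a Thom isomorphism for the join of a conic with
itself, which is a relative of H.\,Xie's exact sequences for Witt groups of quadrics
\cite{Xie}. The second applies to any smooth projective $X$ with $\chi(\cO_X)=1$. It is a
finite form of the principle that K-theory controls $\eta$-completed hermitian K-theory
\cite{BKSO,He}, and it uses the slice computations of O.\,R\"ondigs and
P.\,A.\,{\O}stv{\ae}r \cite{RO}. The idea that a characteristic number of $X$ can make its
reduced \v{C}ech scheme acyclic goes back to V.\,Voevodsky \cite{Vo}; for related descent
statements in Morava K-theory see \cite[\S3.4]{LSZ}. A complete motivic invariant of a
different kind is due to T.\,Bachmann and A.\,Vishik \cite{BV}. It is the motive of the
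affine quadric, an object over the whole of $\Spec k$.

In Theorem \ref{invol} we obtain the same classification for algebras with a symplectic
involution, or with an orthogonal involution of trivial discriminant. We do not reach all
connected groups. In particular, the case of $Spin(n)$ is left open.

\section{Descent to the Support}
\label{Sdescent}

Throughout, $k$ is a field of characteristic different from $2$, and forms are
non-degenerate. We call $k$ \emph{non-real} if $-1$ is a sum of squares in $k$.

\subsection{Supports and joins}

\begin{para}\label{spaces}
A \emph{space} is a simplicial Nisnevich sheaf on smooth $k$-schemes. All limits, colimits
and fibers are homotopy ones. We write $\Lm$ for the motivic localization and $[Z,Z']$ for
morphisms in $\hk$, see \cite{MV}. If $B'\to B$ is a map of $\aaa^1$-local spaces and
$Z\to B$ is any map, then by \cite[Prop.\,3.15]{Hoy}
\begin{equation}\label{loccart}
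\Lm(Z\times_B B')\simeq \Lm(Z)\times_B B'.
\end{equation}
Cohomology of a pointed space means reduced cohomology. Cohomology of an unpointed space
$Z$ means that of $Z_+$.
\end{para}

\begin{para}\label{supports}
We recall some facts from \cite[\S\S2.3, 2.5]{SV}. The \v{C}ech simplicial scheme $\cX_X$
of a smooth scheme $X$ is equivalent to the image of the map of sheaves $X\to\Spec k$.
Thus it is a subobject of the point, and $\cX_{X\times Y}=\cX_X\times\cX_Y$. One has
$\cX_Y\subset\cX_X$ if and only if $X$ has a point over every field over which $Y$ has
one. A torsor $P$ under a smooth linear group $G$ gives the classifying map
$\alpha_P:\cX_P\to BG$. Its composition with the map to the \'etale classifying space
$B_{et}G$ is the constant map with value $P$.
\end{para}

\begin{para}\label{joins}
The $m$-fold join $X^{*m}$ is the colimit of the products $X^S$, along the projections,
where $S$ runs over the non-empty subsets of $\{1,\dots,m\}$. Let $\wt X$ be the cofiber of
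$X_+\to S^0$, and let $\eps:S^0\to\wt X$ be the natural map. We have the cofiber sequence
\begin{equation}\label{join}
(X^{*m})_+\longrightarrow S^0\xrightarrow{\ \eps^{\wedge m}\ }\wt X^{\wedge m}.
\end{equation}
The infinite join of a non-empty set is contractible. Looking at stalks, we see that
$\operatorname{colim}_m X^{*m}=\cX_X$.
\end{para}

\subsection{Hermitian K-theory}

We list the known results that will be used.

\begin{para}\label{GW}
M.\,Schlichting \cite[\S\S5, 6, 8, 9]{Sch} assigns spectra $\GW^{[i]}(\cE)$, which are
$4$-periodic in $i$, to a $k$-linear dg category $\cE$ with weak equivalences and duality.
We use the Morita invariant version, so that dg categories and their tensor products are
considered up to Morita equivalence. These spectra have natural products, and they turn
duality preserving exact sequences of categories into fiber sequences.

On smooth schemes, $U\mapsto\GW^{[i]}(U)=\GW^{[i]}(\Perf(U))$ is an $\aaa^1$-invariant
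Nisnevich sheaf of spectra. These sheaves are represented by a motivic spectrum $\KQ$
\cite{Hor,RO}:
$$
\KQ^{p,i}(Z)=\pi_{2i-p}\Map(Z,\GW^{[i]}).
$$
The group $\KQ^{0,0}(k)$ is the Grothendieck--Witt ring $\GW(k)$. For $j<0$ the group
$\pi_j\GW^{[i]}(U)$ is Balmer's Witt group $W^{i-j}(U)$, compatibly with products. For a
local ring, $W^j$ is the usual Witt group if $4$ divides $j$, and is zero otherwise
\cite{Ba}.
\end{para}

\begin{para}\label{Wood}
Let $\KGL$ be the spectrum of algebraic K-theory and $\eta$ the Hopf map. There is a
cofiber sequence \cite[Theorem 3.4]{RO}
$$
\Sigma^{1,1}\KQ\xrightarrow{\ \eta\ }\KQ\longrightarrow\KGL .
$$
On the level of sheaves this is the fiber sequence $\GW^{[i]}\to K\to\GW^{[i+1]}$ formed
by the forgetful and hyperbolic maps \cite[Theorem 6.1]{Sch}. In particular, each element
of rank zero in $\GW(k)$ is divisible by $\eta$. The spectrum $\KW=\KQ[\eta^{-1}]$
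represents Witt groups: $\KW^{p,i}(U)=W^{p-i}(U)$. We abbreviate $\KW^{0,0}$ to $\KW^0$.
\end{para}

\begin{thm}[O.\,R\"ondigs, P.\,A.\,{\O}stv{\ae}r, {\cite[\S\S4, 6]{RO}}]\label{slices}
Let $f_j$ and $s_j$ denote the effective covers and the slices.
\begin{itemize}
\item[$1)$] $s_j\KQ$ is a sum of spectra $\Sigma^{a,j}M\zz/2$ with $a<2j$ and, for even
$j$, of one copy of $\Sigma^{2j,j}M\zz$.
\item[$2)$] $s_j\KW$ is a sum of spectra $\Sigma^{a,j}M\zz/2$.
\item[$3)$] The image of $\pi_{0,0}f_\nu\KW$ in $\pi_{0,0}\KW=W(k)$ is $I^\nu$.
\end{itemize}
\end{thm}

\begin{para}
Let $BO$ and $B_{et}O$ be the colimits of $BO(2n)$ and $B_{et}O(2n)$ along the addition of
the hyperbolic plane $\hh$. Let $\Omega=\Omega^\infty\GW^{[0]}$ and let $\underline{\GW}$
be its sheaf $\pi_0$. This sheaf is $\aaa^1$-invariant, and its sections over an
irreducible smooth $X$ embed into $\GW(k(X))$ \cite{Mo}. The map $B_{et}O\to\Omega$ sends a
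form $p$ of dimension $2n$ to $p-n\hh$. By a theorem of M.\,Schlichting and G.\,Tripathi
\cite{ST}, the resulting map $\zz\times B_{et}O\to\Omega$ is a motivic equivalence.
\end{para}

\begin{prop}\label{BO}
For any space $Z$,
$$
[Z,BO]=\Ker\bigl(\KQ^{0,0}(Z)\to\underline{\GW}(Z)\bigr).
$$
\end{prop}

\begin{proof}
A form over a local ring is hyperbolic if its Grothendieck--Witt class is. So $BO$ is the
fiber of $\zz\times B_{et}O\to\underline{\GW}$ over $0$. By (\ref{loccart}), $\Lm BO$ is
the fiber of $\Omega\to\underline{\GW}$ over $0$. It remains to note that
$\Map(Z,\underline{\GW})$ is discrete.
\end{proof}

\subsection{Products of conics}

In this subsection $E$ is either $\KQ$ or $\KW$, and $E(Z)$ stands for the whole bigraded
cohomology of $Z$.

\begin{thm}\label{conics}
Let $C_1,\dots,C_d$ be smooth projective conics over $k$.
\begin{itemize}
\item[$1)$] Suppose that $k$ is non-real. Let $X$ be a smooth scheme which has a point over
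every field over which all the $C_i$ have points. Then $E(k)\to E(\cX_X)$ is an
isomorphism.
\item[$2)$] Suppose that $-1$ is a square in $k$. Then
$E(k)\to E(C_1^{*4}\times\dots\times C_d^{*4})$ is injective.
\end{itemize}
\end{thm}

The proof is given in \ref{proofconics}. Its main ingredient is the following Thom
isomorphism.

\begin{prop}\label{Thom}
Let $C$ be a smooth projective conic. There are an integer $j$ and a class
$\theta\in\KQ^{2j+2,j}(\wt C\wedge\wt C)$ such that, for every pointed space $Z$,
multiplication by $\theta$ is an isomorphism
$$
E(Z)\longrightarrow E(Z\wedge\wt C\wedge\wt C).
$$
\end{prop}

\begin{proof}
Let $\cC=\Perf(C)$ with its usual duality. Since $R\Gamma(C,\cO)=k$, the pullback embeds
$\Perf(k)$ into $\cC$ as a full subcategory stable under the duality. Let $\cD$ be the
quotient, with the induced duality. The category $\cC$ has a semi-orthogonal decomposition
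into $\Perf(k)$ and $\Perf(A)$, where $A$ is the quaternion algebra of $C$ \cite{Be}.
Hence, forgetting the dualities,
$$
\cD\simeq\Perf(A),\qquad \cD\otimes\cD\simeq\Perf(A\otimes A)\simeq\Perf(k).
$$

For any dg category with duality $\cE$, the sequence
$\cE\to\cE\otimes\cC\to\cE\otimes\cD$ is exact. So the fiber of
$\GW^{[i]}(\cE)\to\GW^{[i]}(\cE\otimes\cC)$ is $\Sigma^{-1}\GW^{[i]}(\cE\otimes\cD)$.
Apply this twice and use that $\Perf(U\times C)=\Perf(U)\otimes\cC$. For smooth $U$ we get
\begin{equation}\label{square}
\Map\bigl(U_+\wedge\wt C\wedge\wt C,\ \GW^{[i]}\bigr)\simeq
\Sigma^{-2}\,\GW^{[i]}\bigl(\Perf(U)\otimes\cD\otimes\cD\bigr).
\end{equation}
This is natural in $U$. It respects the multiplication by $\GW^{[*]}(U)$, because products
are natural.

Let $e$ be the object of $\cD\otimes\cD$ corresponding to $k$. Its dual $e^\vee$ again has
endomorphism ring $k$, and so is a shift of $e$. Thus there is an isomorphism
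$e\cong e^\vee[j]$ for some $j$. The space of morphisms $e\to e^\vee[j]$ is
one-dimensional, so our isomorphism is either symmetric or skew-symmetric. In the second
case we make it symmetric by replacing $e$ with $e[1]$ and $j$ with $j+2$. We obtain a
class $[e]\in\pi_0\GW^{[j]}(\cD\otimes\cD)$. Let $\theta$ correspond to it under
(\ref{square}) for $U=\Spec k$.

Tensoring with the symmetric space $e$ is a Morita equivalence
$\Perf(U)\to\Perf(U)\otimes\cD\otimes\cD$ which takes the $i$-th shifted duality to the
$(i+j)$-th one. So it induces an equivalence of Grothendieck--Witt spectra. By
(\ref{square}), multiplication by $\theta$ is an equivalence of sheaves of spectra
$$
\Sigma^{-2}\,\GW^{[i]}(-)\longrightarrow
\Map\bigl((-)_+\wedge\wt C\wedge\wt C,\ \GW^{[i+j]}\bigr).
$$
Mapping $Z$ into it we get the statement for $\KQ$. The right-hand side is a finite limit
of values of $\GW^{[i+j]}$ on smooth schemes, so its formation commutes with the inversion
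of $\eta$. This gives the same equivalence of sheaves for $\KW$.
\end{proof}

\begin{para}[Proof of Theorem \ref{conics}]\label{proofconics}
Let $C$ be one of the conics, and put
$w=(\eps\wedge\eps)^*\theta\in\pi_{-2}\GW^{[j]}(k)$. By \ref{GW}, $w$ and all its powers
lie in Witt groups of $k$. Either $w=0$ for degree reasons, or $w\in W(k)$. Since $w$ comes
from $\wt C$, it vanishes on $C$, and so it is the class of an even-dimensional form.
Over a non-real field all such classes are nilpotent \cite[Ch.\,VIII]{Lam}, say $w^N=0$.
If $-1$ is a square, we can take $N=2$. Indeed, then $2=0$ in $W(k)$, and so
$\la a_1,\dots,a_{2s}\ra^2=2s\la1\ra=0$.

By Proposition \ref{Thom}, each class on $Z\wedge\wt C^{\wedge 2N}$ has the form
$y\cdot\theta^N$ with $y\in E(Z)$. Its restriction to $Z$ is $y\cdot w^N=0$. Thus, for
every pointed space $Z$,
\begin{equation}\label{zero}
\text{the restriction }\ E(Z\wedge\wt C^{\wedge 2N})\to E(Z)\ \text{ is zero.}
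\end{equation}
By (\ref{join}), the map $E(Z)\to E(Z\wedge (C^{*2N})_+)$ is injective. Applying this to
$C_1,\dots,C_d$ in turn, we get 2).

Apply (\ref{zero}) to the spaces $Z\wedge\wt C^{\wedge m}$. It shows that the tower of
groups $E(Z\wedge\wt C^{\wedge m})$ has zero $\lim$ and $\lim^1$. By the Milnor sequence
and \ref{joins}, the map $E(Z)\to E(Z\wedge(\cX_C)_+)$ is an isomorphism for all $Z$.
Hence so is $E(Z)\to E(Z\wedge\cY_+)$, where $\cY=\cX_{C_1}\times\dots\times\cX_{C_d}$.
The assumption on $X$ means that $\cX_X\times\cY=\cY$. Taking $Z=S^0$ and $Z=(\cX_X)_+$, we
see that both $E(k)\to E(\cY)$ and $E(\cX_X)\to E(\cY)$ are isomorphisms. This proves 1).
\qed
\end{para}

\subsection{Varieties with $\chi(\cO)=1$}

\begin{thm}\label{chi}
Let $X$ be a smooth projective variety over $k$ with $\chi(\cO_X)=1$, and let $\nu\geq1$.
If $r\in\GW(k)$ vanishes in $\KQ^{0,0}(X^{*(2\nu-1)})$, then the Witt class of $r$ belongs
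to $I^\nu$. In particular, the map $\GW(k)\to\KQ^{0,0}(\cX_X)$ is injective.
\end{thm}

The second statement follows from the first. Indeed, an element of the kernel has rank
zero, and $\bigcap_\nu I^\nu=0$ by the Arason--Pfister Hauptsatz: a non-hyperbolic form in
$I^\nu$ has dimension at least $2^\nu$ \cite[Ch.\,X]{Lam}. The first statement is the
combination of the next two lemmas.

\begin{lem}
If $r$ vanishes in $\KQ^{0,0}(X^{*m})$, then $r=\eta^m x$ for some $x\in\KQ^{m,m}(k)$.
\end{lem}

\begin{proof}
For smooth $U$, the direct image $\Perf(U\times X)\to\Perf(U)$ commutes with base change
in $U$. Its composition with the pullback is the tensor product with $R\Gamma(X,\cO)$,
which acts on K-theory as $\chi(\cO_X)=1$. So the map of sheaves of spectra
$K(-)\to K(-\times X)$ has a retraction. Therefore
$\KGL^{*,*}(Z)\to\KGL^{*,*}(Z\wedge X_+)$ is injective for all pointed $Z$, and the
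restriction $\KGL^{*,*}(Z\wedge\wt X)\to\KGL^{*,*}(Z)$ is zero. By \ref{Wood}, the
restriction $\KQ^{p,i}(Z\wedge\wt X)\to\KQ^{p,i}(Z)$ takes values in
$\eta\cdot\KQ^{p+1,i+1}(Z)$.

By (\ref{join}), $r$ is the restriction of a class on $\wt X^{\wedge m}$. Restrict this
class to $\wt X^{\wedge(m-1)}$ and divide by $\eta$, then restrict the quotient to
$\wt X^{\wedge(m-2)}$, and so on. After $m$ steps we get $x$.
\end{proof}

\begin{lem}
If $m\geq2\nu-1$, then the image of $\eta^m\cdot\KQ^{m,m}(k)$ in $W(k)$ lies in $I^\nu$.
\end{lem}

\begin{proof}
Put $T=\Sigma^{m,m}\KQ$, so that $\KQ^{m,m}(k)=\pi_{0,0}T=\pi_{0,0}f_0T$. Consider the map
$T\to\KQ\to\KW$ given by $\eta^m$. We have $s_jT=\Sigma^{m,m}s_{j-m}\KQ$. By Theorem
\ref{slices}, the cone $(s_jT)/2$ is a sum of spectra $\Sigma^{a,j}M\zz/2$ with
$a\leq2j-m$. For $j<\nu$ all these $a$ are negative, and then $H^{a,j}(k,\zz/2)=0$ by
\cite{Vo}. Hence $\pi_{0,0}$ of $(f_0T/f_\nu T)/2$ vanishes, and so the group
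$\pi_{0,0}(f_0T/f_\nu T)$ is $2$-divisible.

On the other hand, $\pi_{0,0}(f_0\KW/f_\nu\KW)$ is killed by $2^\nu$, by part 2) of the
same theorem. So the map from the first group to the second is zero. Consequently, the
image of $\pi_{0,0}T$ in $W(k)$ comes from $\pi_{0,0}f_\nu\KW$, and part 3) applies.
\end{proof}

\begin{rem}
The length of the join in Theorem \ref{chi} has to grow linearly with $\nu$. Let
$a_i,b_i,c_i$, $1\leq i\leq m$, be independent variables, $\pi_i=\lva a_i,b_i\rva$, and let
$X$ be the product of the corresponding conics $C_i$. The form $\pi_i$ is zero in
$W(C_i)=\KQ^{-1,-1}(C_i)$, and $\la c_i\ra-1$ is divisible by $\eta$. So
$r_i=(\la c_i\ra-1)(\pi_i-2\hh)$ vanishes in $\KQ^{0,0}(X)$ and comes from $\wt X$. Then
$r_1\cdots r_m$ vanishes on $X^{*m}$, while its Witt class is not in $I^{3m+1}$.
\end{rem}

\section{Higher Subtle Classes}

\subsection{Classification of quadratic forms}

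Let $q_n=\la1,-1,1,\dots\ra$ be the split form of dimension $n$, and $O(n)=O(q_n)$. An
$n$-dimensional form $q$ corresponds to the torsor of isometries between $q$ and $q_n$. We
denote the support of this torsor by $\cX_q$ and the classifying map by
$\alpha_q:\cX_q\to BO(n)$. The \emph{stable} classifying map is the composition of
$\alpha_q$ with the map $BO(n)\to BO(2n)\to BO$ which adds $-q_n$. Under Proposition
\ref{BO} it corresponds to the image of $q-q_n\in\GW(k)$ in $\KQ^{0,0}(\cX_q)$. We say
that $q$ has \emph{trivial discriminant} if $\det q=\det q_n$ modulo squares, that is, if
its torsor is induced from $SO(n)$.

\begin{thm}\label{main}
Let $q$ and $q'$ be $n$-dimensional forms of trivial discriminant, and let
$\cX=\cX_q\times\cX_{q'}$. The following conditions are equivalent:
\begin{itemize}
\item[$1)$] $q\cong q'$;
\item[$2)$] the maps $\alpha_q,\alpha_{q'}:\cX\to BO(n)$ coincide in $\hk$;
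\item[$3)$] the stable classifying maps $\cX\to BO$ coincide in $\hk$;
\item[$4)$] $q-q'$ vanishes in $\KW^0(\cX)$.
\end{itemize}
In particular, $q$ is determined by its support together with the motivic homotopy class
of $\alpha_q$.
\end{thm}

\begin{lem}\label{split}
For a form $q$ of dimension $n$ and trivial discriminant, there are at most $(n-1)/2$
conics such that $q$ is isometric to $q_n$ over every field over which they all have
points.
\end{lem}

\begin{proof}
Let $p=q$ for even $n$, and $p=q\perp\la-1\ra$ for odd $n$. Over any field, $q\cong q_n$
if and only if $p$ is hyperbolic. Put $\dim p=2s$. If $s=1$, then $p$ is hyperbolic.
Otherwise $p=\la a,b,c\ra\perp p_1$ is Witt equivalent to the sum of $\la a,b,c,abc\ra$,
which is similar to a two-fold Pfister form, and of $\la-abc\ra\perp p_1$, which has
dimension $2s-2$ and trivial discriminant. By induction, $p$ is Witt equivalent to a sum
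of $s-1$ forms similar to two-fold Pfister forms. Take their conics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(1\to2)$ and $(2\to3)$ are clear, and $(3\to4)$ follows from Proposition
\ref{BO}.

$(4\to1)$: Suppose first that $k$ is non-real. By Lemma \ref{split}, Theorem \ref{conics}
applies to the product of our two torsors. So $W(k)=\KW^0(\cX)$, and $q\perp-q'$ is
hyperbolic.

If $k$ is real, let $F$ be the function field of the anisotropic quadric given by the sum
of $2n+1$ squares. This field is non-real, and condition 4) holds over it. So $q\perp-q'$
is hyperbolic over $F$. By the Cassels--Pfister subform theorem \cite[Ch.\,X]{Lam}, a
non-zero anisotropic form which is hyperbolic over $F$ has dimension at least $2n+1$.
Hence $q\perp-q'$ is hyperbolic over $k$.
\end{proof}

\begin{para}\label{anydisc}
Theorem \ref{main} classifies all forms. Given $q$, choose $c$ so that $q\perp\la c\ra$ has
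trivial discriminant. By Witt cancellation, $q$ is determined by its determinant together
with the support and the homotopy class of the classifying map of $q\perp\la c\ra$.
\end{para}

\begin{para}\label{flags}
Let $G$ be a split connected reductive group with a Borel subgroup $B$, and let $P$ be a
$G$-torsor. The variety $P/B$ is a twisted form of $G/B$. So it is smooth, projective and
irreducible, and $\chi(\cO_{P/B})=1$. As $B$-torsors over fields are trivial,
$\cX_{P/B}=\cX_P$. For $G=SO(n)$ we denote this variety by $F_q$.
\end{para}

The support is infinite-dimensional, but a small part of it is enough.

\begin{prop}\label{log}
In the situation of Theorem \ref{main}, let $X=F_q\times F_{q'}$ and
$m=2\lfloor\log_2n\rfloor+3$. If the stable classifying maps of $q$ and $q'$ become equal in
$[X^{*m},BO]$, then $q\cong q'$.
\end{prop}

\begin{proof}
By Proposition \ref{BO} and Theorem \ref{chi}, the form $q\perp-q'$ belongs to $I^\nu$ for
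$\nu=\lfloor\log_2n\rfloor+2$. Its dimension is $2n<2^\nu$, so it is hyperbolic by the
Hauptsatz.
\end{proof}

The other half of a classification is to say which homotopy classes occur. Stably, all of
them do.

\begin{thm}\label{real}
Let $k$ be non-real, and let $q$ be a form of trivial discriminant. Assigning to a form
its stable classifying map gives a bijection
$$
\Ker\bigl(W(k)\to W(k(F_q))\bigr)\xrightarrow{\ \cong\ }[\cX_q,BO].
$$
\end{thm}

\begin{proof}
If a form $p$ is hyperbolic over $k(F_q)$, then its class in $\underline{\GW}(F_q)$ is
hyperbolic, and so $p$ is hyperbolic over every field over which $F_q$ has a point. Thus
$\cX_q\subset\cX_p$, and our map is defined. By Lemma \ref{split} and Theorem \ref{conics},
$\KQ^{0,0}(\cX_q)=\GW(k)$. We also have
$\underline{\GW}(\cX_q)\subset\underline{\GW}(F_q)\subset\GW(k(F_q))$. So Proposition
\ref{BO} identifies $[\cX_q,BO]$ with the kernel of $\GW(k)\to\GW(k(F_q))$. This kernel
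maps isomorphically onto the Witt kernel.
\end{proof}

\subsection{Subtle Witt classes}
\label{SSwitt}

Condition 4) of Theorem \ref{main} can be unfolded into a sequence of cohomology classes.

\begin{para}
Let $\bL$ be the sheaf of spectra which represents $\KW^{*,0}$. By \ref{GW}, its homotopy
sheaves are the Witt sheaf $\bW$ in degrees divisible by $4$, and zero in the other
degrees. For a space $Z$, let $F^i(Z)\subset\KW^0(Z)$ be the kernel of the map to the
cohomology $H^0(Z,\tau_{<4i}\bL)$ of the Postnikov truncation. There is an exact sequence
$$
H^{-1}(Z,\tau_{<4i}\bL)\xrightarrow{\ \partial_i\ }H^{4i}(Z,\bW)\longrightarrow
H^0(Z,\tau_{<4i+4}\bL)\longrightarrow H^0(Z,\tau_{<4i}\bL).
$$
So we get a homomorphism
$$
\ell_i:F^i(Z)\longrightarrow H^{4i}(Z,\bW)/\operatorname{Im}\partial_i
$$
which is natural in $Z$ and has kernel $F^{i+1}(Z)$. For $i=1$ the source of $\partial_i$
is zero, and there is no indeterminacy.

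The difference of the universal form and $q_n$ is locally zero on $BO(n)$, and so lies in
$F^1(BO(n))$. This gives a characteristic class
$$
\ell_1\in H^4(BO(n),\bW),\qquad \ell_1(q)=\alpha_q^*(\ell_1)\in H^4(\cX_q,\bW).
$$
For two $n$-dimensional forms, the element $q-q'$ lies in $F^1(\cX_q\times\cX_{q'})$. We
call $\ell_i(q,q')=\ell_i(q-q')$ the \emph{subtle Witt classes} of the pair. The first one
is $\ell_1(q)-\ell_1(q')$, and each of the others is defined as soon as the previous ones
vanish. They depend only on the classes of $\alpha_q$ and $\alpha_{q'}$ in $\hk$.
\end{para}

\begin{thm}\label{layers}
Suppose that $-1$ is a square in $k$. Let $q$ and $q'$ be $n$-dimensional forms which are
split over every field over which the conics $C_1,\dots,C_d$ all have points. Then
$q\cong q'$ if and only if $\ell_i(q,q')=0$ for $1\leq i\leq7d/4$. For any two forms of
trivial discriminant one can take $d<n$.
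\end{thm}

\begin{proof}
The last statement is Lemma \ref{split}, and the ``only if'' part is clear.

Let $Z=C_1^{*4}\times\dots\times C_d^{*4}$. This space maps to $\cX_q\times\cX_{q'}$. If a
Nisnevich sheaf of spectra is $j$-connective, then its spectrum of sections over a smooth
scheme of dimension $e$ is $(j-e)$-connective. The spectrum of sections over $Z$ is obtained
from those over schemes of dimension at most $4d$ by taking $d$ times a limit over the
non-empty subsets of a four-element set. Each such limit lowers the connectivity by at
most $3$. Hence $H^0(Z,\tau_{\geq4i}\bL)=0$, and so $F^i(Z)=0$, whenever $4i>7d$.

If our classes vanish, then $q-q'$ lies in $F^i$ for some $i$ with $4i>7d$. So it is zero
in $\KW^0(Z)$. By part 2) of Theorem \ref{conics}, it is zero in $W(k)$.
\end{proof}

\begin{exa}
Suppose that $-1$ is a square in $k$. Let $\pi=\lva a_1,\dots,a_s\rva$ with $s\geq2$, and
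let $p,p'$ be forms of the same odd dimension. The forms $\pi\otimes p$ and $\pi\otimes p'$
both have the support $\cX_\pi$, and both are split by the conic of $\lva a_1,a_2\rva$.
Theorem \ref{layers} with $d=1$ gives
$$
\pi\otimes p\cong\pi\otimes p'\quad\Longleftrightarrow\quad
\ell_1(\pi\otimes p)=\ell_1(\pi\otimes p')\ \text{ in }H^4(\cX_\pi,\bW).
$$
These are the forms of \cite[Example 3.2.33]{SV}, whose subtle Stiefel--Whitney classes
depend only on $p$ modulo $I^3$.
\end{exa}

\subsection{Algebras with involution}

\begin{cor}\label{orth}
Let $X$ be smooth and projective with $\chi(\cO_X)=1$. If two $N$-dimensional forms define
the same constant map $\cX_X\to B_{et}O(N)$ in $\hk$, then they are isometric.
\end{cor}

\begin{proof}
Composing with $B_{et}O(N)\to\Omega$, we see that the two forms have the same class in
$\KQ^{0,0}(\cX_X)$. Apply Theorem \ref{chi}.
\end{proof}

By \ref{flags}, it follows that for any split connected reductive $G$ the homotopy class of
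$\alpha_P$ determines the twist by $P$ of every orthogonal representation of $G$. For
example, it determines a $G_2$-torsor, since an octonion algebra is determined by its norm
form. Adjoint classical groups require one more step.

\begin{thm}\label{invol}
Let $(A,\sigma)$ and $(A',\sigma')$ be central simple algebras of even degree $n$ whose
involutions are both symplectic, or both orthogonal of trivial discriminant. Let $P$ and
$P'$ be the corresponding torsors under $G=PGSp(n)$, respectively $G=PGO(n)$. If the maps
$\alpha_P,\alpha_{P'}:\cX_P\times\cX_{P'}\to BG$ coincide in $\hk$, then
$(A,\sigma)\cong(A',\sigma')$.
\end{thm}

\begin{proof}
Both torsors are induced from the identity component of $G$. By \ref{flags}, there is a
smooth projective $X$ with $\chi(\cO_X)=1$ and $\cX=\cX_X\subset\cX_P\times\cX_{P'}$. By
assumption, the constant maps $P$ and $P'$ are connected by a path $\omega$ in
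$\Map(\cX,\Lm B_{et}G)$.

The group $G$ is the quotient of $Sp(n)$ or $O(n)$ by $\mu_2$. This gives a map
$\delta:B_{et}G\to M$, where $M$ is the \'etale Eilenberg--MacLane space $K(\mu_2,2)$. The
space $M$ is $\aaa^1$-local. Since it is an \'etale sheaf and $X$ has a point over a
separable extension of $k$, we have $\Map(\cX,M)=M(k)$. Let $\cB$ be the fiber of $\delta$
over $\delta(P)$. This is the \'etale classifying space of the isometry group of
$(A,\sigma)$, that is, the stack of hermitian forms over $(A,\sigma)$ which are \'etale
locally isometric to $h=\la1\ra$. The map $\cB\to B_{et}G$ sends a form to its adjoint
involution.

By (\ref{loccart}), $\Map(\cX,\Lm\cB)$ is the fiber of $\Map(\cX,\Lm B_{et}G)\to M(k)$ over
$\delta(P)$. The torsor $P'$ together with the path $\delta(\omega)$ in $M(k)$ is a
$k$-point of $\cB$. In other words, it is a hermitian form $h'$ over $(A,\sigma)$ with
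adjoint involution $(A',\sigma')$. The path $\omega$ connects the constant maps $h$ and $h'$
inside the fiber $\Map(\cX,\Lm\cB)$. It remains to show that $h\cong h'$.

Suppose not. Then $h\perp-h'$ is not hyperbolic. By the theorems of N.\,Karpenko and
J.-P.\,Tignol \cite[Theorem 1.1 and Appendix]{Kar}, it stays non-hyperbolic over some
field $F/k$ for which $A_F$ is split (in the orthogonal case) or has index at most $2$ (in
the symplectic case). In the symplectic case the index is then exactly $2$, since
alternating forms are hyperbolic. Morita equivalence identifies hermitian forms over
$(A,\sigma)_F$ with quadratic forms, respectively with hermitian forms over a quaternion
division algebra with its canonical involution. In the latter case we pass further to the
quadratic form $v\mapsto h(v,v)$, which determines $h$ by Jacobson's theorem
\cite[Ch.\,10, \S1]{Scha}. These constructions work over any $F$-scheme. They give a map
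$\cB_F\to B_{et}O(N)$, for some $N$, which takes $h_F$ and $h'_F$ to non-isometric
quadratic forms. But the corresponding constant maps on $\cX_{X_F}$ are homotopic. This
contradicts Corollary \ref{orth}.
\end{proof}

\subsection{The role of the discriminant}

If the discriminant is non-trivial, then the support is contained in that of a quadratic
extension, and descent can fail. So the extra variable in \ref{anydisc} is needed.

\begin{thm}\label{fail}
Over $k=\cc(a,x,y,z)$ consider the $18$-dimensional forms
$$
q=\lva a\rva\otimes\bigl(\la1\ra\perp\lva x,y,z\rva\bigr),\qquad
q'=\lva a\rva\otimes9\la1\ra .
$$
They have the same support, and their stable classifying maps coincide in $\hk$. Their
Witt indices are $2$ and $8$.
\end{thm}

\begin{proof}
Both forms have discriminant $a$ and are split by $k(\sqrt a)$. So both supports are equal
to $\cX=\cX_{\Spec k(\sqrt a)}$. Since $-1$ is a square, $\lva a\rva\perp\lva a\rva$ is
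hyperbolic. So the anisotropic part of $q'$ is $\lva a\rva$, and that of $q$ is a
$14$-dimensional subform of the anisotropic form $\lva a,x,y,z\rva$.

Put $t_u=\la u\ra-1\in\GW(k)$. Then $2t_u=0$, and so
$$
q-q'=(2+t_a)\bigl((2+t_x)(2+t_y)(2+t_z)-8\bigr)=t_a\,t_x\,t_y\,t_z .
$$
Each of $t_x,t_y,t_z$ is divisible by $\eta$. By Proposition \ref{BO}, it suffices to show
that $\eta^3t_a=0$ in $\KQ^{-3,-3}(\cX)$. The form $\la a\ra$ is the pullback of the
universal form $\lambda$ along $\alpha_{\la a\ra}:\cX\to BO(1)$. The space $BO(1)$ is the
constant sheaf $\mathbb{RP}^\infty$, and it is defined over $\cc$. Over $\cc$, the class
$\eta^3(\lambda-1)$ belongs to the reduced group $\wt T^3(\mathbb{RP}^\infty)$, where $T$ is
the spectrum $\GW^{[-3]}(\cc)\simeq\GW^{[1]}(\cc)$. We show that this group is zero.

By \ref{GW}, the negative homotopy groups of $T$ lie in degrees $-3,-7,\dots$. They do not
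contribute to the reduced cohomology of a connected space in degree $3$. So it is enough to
treat the connective cover of $T$. By \ref{Wood}, this is the fiber of the hyperbolic map
$K(\cc)\to KSp(\cc)$ to the symplectic K-theory. By the theorems of A.\,Suslin \cite{Su}
and M.\,Karoubi \cite{Ka}, this map is $2$-adically equivalent to its topological
counterpart $ku\to ksp$, whose fiber is $\Sigma^2ko$ by Bott periodicity. The reduced
cohomology of $\mathbb{RP}^\infty$ depends only on the $2$-completion of the coefficient
spectrum. We are left with the group $\wt{ko}{}^{\,5}(\mathbb{RP}^\infty)$.

Consider the terms $H^{5+j}(\mathbb{RP}^\infty,\pi_jko)$ of the Atiyah--Hirzebruch spectral
sequence. For $j\equiv0,4\pmod 8$ these are integral cohomology groups of odd degree, and
they vanish. For $j\equiv1\pmod8$ the degree is $6$ modulo $8$, and the differential
$d_2=Sq^2$ is injective. For $j\equiv2\pmod8$ the degree is $7$ modulo $8$, and the
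differential $d_3=\beta Sq^2$ is injective. For the other $j$ we have $\pi_jko=0$. All the
terms of the reduced spectral sequence are finite, so it converges strongly. Hence
$\wt{ko}{}^{\,5}(\mathbb{RP}^\infty)=0$.
\end{proof}

Thus $q$ and $q'$ are not separated by any class coming from $BO$, in any cohomology theory
on $\hk$. We do not know whether their maps to $BO(18)$ are already homotopic. The group
$O(n)$ is not connected, and for connected groups we know of no such example.

\begin{que}
Let $G$ be a split connected reductive group, for example $Spin(n)$. Is a $G$-torsor $P$
determined by its support together with the class of $\alpha_P$ in $\hk$?
\end{que}

\begin{thebibliography}{99}

\bibitem{BV} T.\,Bachmann, A.\,Vishik, \emph{Motivic equivalence of affine quadrics},
Math. Ann. 371 (2018).

\bibitem{Ba} P.\,Balmer, \emph{Witt groups}, in: Handbook of K-theory, Springer, 2005.

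\bibitem{Be} M.\,Bernardara, \emph{A semiorthogonal decomposition for Brauer--Severi
schemes}, Math. Nachr. 282 (2009).

\bibitem{BKSO} A.\,J.\,Berrick, M.\,Karoubi, M.\,Schlichting, P.\,A.\,{\O}stv{\ae}r,
\emph{The homotopy fixed point theorem and the Quillen--Lichtenbaum conjecture in Hermitian
K-theory}, Adv. Math. 278 (2015).

\bibitem{He} D.\,Heard, \emph{The homotopy limit problem and the cellular Picard group of
Hermitian K-theory}, Ann. K-Theory 6 (2021).

\bibitem{Hor} J.\,Hornbostel, \emph{$\aaa^1$-representability of hermitian K-theory and Witt
groups}, Topology 44 (2005).

\bibitem{Hoy} M.\,Hoyois, \emph{The six operations in equivariant motivic homotopy theory},
Adv. Math. 305 (2017).

\bibitem{Ka} M.\,Karoubi, \emph{Relations between algebraic K-theory and Hermitian
K-theory}, J. Pure Appl. Algebra 34 (1984).

\bibitem{Kar} N.\,Karpenko, \emph{Hyperbolicity of orthogonal involutions}, with an
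appendix by J.-P.\,Tignol, Doc. Math., Extra Volume: Andrei A. Suslin's Sixtieth Birthday
(2010).

\bibitem{Lam} T.\,Y.\,Lam, \emph{Introduction to quadratic forms over fields}, Amer. Math.
Soc., 2005.

\bibitem{LSZ} A.\,Lavrenov, P.\,Sechin, M.\,Zhykhovich, \emph{On the quadratic forms from
$I^n$ and virtual Pfister neighbours, and their $J$-invariant}, arXiv:2612.37136.

\bibitem{Mo} F.\,Morel, \emph{The stable $\aaa^1$-connectivity theorems}, K-Theory 35
(2005).

\bibitem{MV} F.\,Morel, V.\,Voevodsky, \emph{$\aaa^1$-homotopy theory of schemes}, Publ.
Math. IH\'ES 90 (1999).

\bibitem{RO} O.\,R\"ondigs, P.\,A.\,{\O}stv{\ae}r, \emph{Slices of hermitian K-theory and
Milnor's conjecture on quadratic forms}, Geom. Topol. 20 (2016).

\bibitem{Scha} W.\,Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\bibitem{Sch} M.\,Schlichting, \emph{Hermitian K-theory, derived equivalences and Karoubi's
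fundamental theorem}, J. Pure Appl. Algebra 221 (2017).

\bibitem{ST} M.\,Schlichting, G.\,S.\,Tripathi, \emph{Geometric models for higher
Grothendieck--Witt groups in $\aaa^1$-homotopy theory}, Math. Ann. 362 (2015).

\bibitem{SV} A.\,Smirnov, A.\,Vishik, \emph{Subtle characteristic classes},
arXiv:1401.6661.

\bibitem{Su} A.\,Suslin, \emph{On the K-theory of local fields}, J. Pure Appl. Algebra 34
(1984).

\bibitem{Ta1} F.\,Tanania, \emph{Subtle characteristic classes and Hermitian forms}, Doc.
Math. 24 (2019).

\bibitem{Ta2} F.\,Tanania, \emph{Subtle characteristic classes for Spin-torsors}, J. Pure
Appl. Algebra 226 (2022).

\bibitem{Vo} V.\,Voevodsky, \emph{Motivic cohomology with $\zz/2$-coefficients}, Publ. Math.
IH\'ES 98 (2003).

\bibitem{Xie} H.\,Xie, \emph{Witt groups of smooth projective quadrics}, Adv. Math. 346
(2019).

\end{thebibliography}

\end{document}
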